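\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{pf}{\noindent{\sl Proof.}}{\hfill$\square$\medskip}
\newcommand{\Hy}{{\mathbb H}}

\title{A short proof of the symmetry criterion for\\ quasiplatonic Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jones, Singerman and Watson determined when a quasiplatonic Riemann surface has an anticonformal involution, in terms of the automorphism group of a regular dessin on it. Their proof uses the classification of inclusions between Fuchsian triangle groups, and a separate verification for each inclusion. We give a short proof which needs neither. It rests on the observation that if a triangle group is a maximal subgroup of a Fuchsian group, then one reflection normalises both groups.
\end{abstract}

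\section{Introduction}

A compact Riemann surface $\mathcal S$ can be described by real polynomial equations precisely when it has a {\sl symmetry}, meaning an anticonformal involution. One then calls $\mathcal S$ {\sl symmetric}; the book~\cite{BCGG} is a general reference.

Our concern is with {\sl quasiplatonic\/} surfaces, those which support a regular dessin. Such a surface is the quotient of the sphere, the euclidean plane or the hyperbolic plane $\Hy$ by a torsion-free normal subgroup $N$ of finite index in a cocompact triangle group
\[\Delta=\Delta(l,m,n)=\langle X,Y,Z\mid X^l=Y^m=Z^n=XYZ=1\rangle .\]
Write $x,y,z$ for the images of the canonical generators $X,Y,Z$ in the finite group $G=\Delta/N$. Singerman~\cite{Sin74} proposed a test for the existence of a symmetry in terms of $G$. Watson~\cite{Wat} found that it missed some cases, and the complete answer was published by Jones, Singerman and Watson~\cite[Thm~1.1]{JSW}:

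\begin{thm}\label{main}
The quasiplatonic surface $\mathcal S$ is symmetric if and only if, after a suitable cyclic permutation of the canonical generators, one or more of these conditions is satisfied:
\begin{enumerate}
\item[(1)] $x\mapsto x^{-1}$, $y\mapsto y^{-1}$ defines an automorphism $\alpha$ of $G$;
\item[(2)] $x\mapsto y^{-1}$, $y\mapsto x^{-1}$ defines an automorphism $\beta$ of $G$;
\item[(3)] $l=m=2n$, some automorphism $\gamma$ of $G$ interchanges $x$ and $y$, and some automorphism $\delta$ of the extension $\langle G,\gamma\rangle$ interchanges $x$ and $x\gamma$;
\item[(4)] the genus of $\mathcal S$ is $1$.
\end{enumerate}
\end{thm}

Here $\langle G,\gamma\rangle$ is the semidirect product $G\rtimes C_2$ defined by $\gamma$. (If $\gamma$ acts trivially then $G$ is cyclic and (1) holds, so the convention in that case is immaterial.)

The difficulty lies in the necessity of the conditions when $G$ is not the full group of conformal automorphisms of $\mathcal S$, a case not covered by the version in~\cite[Thm~1.5.10]{BCGG}. The proof in~\cite{JSW} handles it by means of Singerman's list~\cite{Sin72} of inclusions between Fuchsian triangle groups, with its seven infinite families and seven sporadic members, together with Watson's case-by-case check~\cite[Appendix]{Wat} that the associated dessins are reflexible. We shall instead prove the following statement directly. The groups appearing in it are defined in \S\ref{geom}.

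\begin{thm}\label{groups}
Suppose that a discrete group $\Gamma$ of isometries of $\Hy$ contains $\Delta$ and an orientation-reversing element. Then, after a suitable cyclic permutation of the canonical generators, $\Gamma$ contains $\Delta^*$, or $l=m$ and $\Gamma$ contains $\Delta^\times$, or $l=m=2n$ and $\Gamma$ contains $(\Delta^=)^\times$.
\end{thm}

The new step is Lemma~\ref{key}, which produces a reflection normalising two triangle groups without identifying either of them. It adapts a classical device from the theory of two-generator M\"obius groups, that of finding an involution which inverts both generators (see~\cite{Fen}). Of the other lemmas, the first assertion of Lemma~\ref{count} is in~\cite{Sin72}, Lemma~\ref{repeated} could be read off from the list given there, and Lemmas~\ref{dictionary} and~\ref{index2} are essentially in~\cite[\S\S3--4]{JSW}, whose notation we keep. The count of $d+2$ points in Lemma~\ref{count} is familiar from work on hypergeometric transformations, such as~\cite{Vid}.

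All these lemmas are proved below. We assume only textbook facts about Riemann surfaces and Fuchsian groups (see~\cite{Bea} for the latter). Chief among them are the Riemann--Hurwitz and area formulae, the finiteness of automorphism groups in genus at least $2$, and the fact that a cocompact Fuchsian group whose quotient is a sphere with three cone points is a triangle group.

\section{Geometric interpretation}\label{geom}

In this section and the next, $\Delta$ acts on $\Hy$. Let $\tau$ be its defining triangle, with angles $\pi/l,\pi/m,\pi/n$ at the vertices $u,v,w$. If $A,B,C$ are the reflections in the sides opposite $u,v,w$, then $X=BC$, $Y=CA$ and $Z=AB$. The quotient $\Hy/\Delta$ is a Riemann sphere with three cone points, the images of $u,v,w$, with periods $l,m,n$.

When $l=m$, let $T$ be the reflection in the perpendicular bisector of $uv$. It commutes with $C$ and interchanges $A$ and $B$ by conjugation, and $H=CT$ is the half-turn about the midpoint of $uv$. Conjugation by these involutions has the following effect:
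\[C:(X,Y)\mapsto(X^{-1},Y^{-1}),\quad
T:(X,Y)\mapsto(Y^{-1},X^{-1}),\quad
H:(X,Y)\mapsto(Y,X).\]
Hence $\Delta$ has index $2$ in $\Delta^*=\langle\Delta,C\rangle=\langle A,B,C\rangle$ and, when $l=m$, in
\[\Delta^\times=\langle\Delta,T\rangle\qquad\hbox{and}\qquad\Delta^==\langle\Delta,H\rangle .\]
Of these three groups, only $\Delta^=$ preserves orientation.

The group $\Delta^=$ is itself a triangle group, of type $(l,2,2n)$. Its triangle is the half of $\tau$ bounded by the mirrors of $B$, $C$ and $T$, and its canonical generators are $BC=X$, $CT=H$ and $TB=(XH)^{-1}$. Since $l>2$ and $2n>2$, this smaller triangle is isosceles exactly when $l=2n$. In that case the reflection $U$ in its axis of symmetry commutes with $B$ and interchanges $C$ and $T$. Thus $U$ interchanges $X=BC$ and $XH=BT$, and $(\Delta^=)^\times=\langle\Delta^=,U\rangle$.

\begin{lemma}\label{dictionary}
Conditions (1), (2) and (3) are respectively equivalent to the following: $\Delta^*$ normalises $N$; $l=m$ and $\Delta^\times$ normalises $N$; $l=m=2n$ and $(\Delta^=)^\times$ normalises $N$.
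\end{lemma}

\begin{pf}
An involutory automorphism of a group preserves a normal subgroup if and only if its action on generators defines an automorphism of the quotient. Applied to $C$ and $T$, this deals with (1) and (2); note that (2) forces $l=m$, because $x$ and $y$ have orders $l$ and $m$. Now let $l=m=2n$. In the same way $\gamma$ exists if and only if $H$ normalises $N$, and then $\Delta^=/N=\langle G,\gamma\rangle$ with $\gamma=HN$. A further application, to the action of $U$ on the generators $X$ and $XH$ of $\Delta^=$, shows that $\delta$ then exists if and only if $U$ normalises $N$.
\end{pf}

\section{Overgroups of triangle groups}

We begin by showing that \S\ref{geom} accounts for all extensions of index $2$.

\begin{lemma}\label{index2}
After a suitable cyclic permutation of the canonical generators, any group of isometries containing $\Delta$ with index $2$ is $\Delta^*$, $\Delta^\times$ or $\Delta^=$. In particular, it is $\Delta^*$ if $l,m,n$ are distinct.
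\end{lemma}

\begin{pf}
The non-trivial coset of $\Delta$ induces a conformal or anticonformal involution of the sphere $\Hy/\Delta$, and is determined by it. This involution is in turn determined by its effect on the orientation and on the three cone points, whose periods it preserves. If it fixes all three, it must be anticonformal, and it is induced by $C$. Otherwise it interchanges two of them, say the images of $u$ and $v$. Then $l=m$, and it is induced by $T$ or by $H$.
\end{pf}

For the rest of this section, let $E$ be a Fuchsian group containing $\Delta$. Since $\Delta$ is cocompact, the index $d=|E:\Delta|$ is finite. The natural map $f:\Hy/\Delta\to\Hy/E$ has degree $d$, and its multiplicity at the image of a point $s\in\Hy$ is the index $|E_s:\Delta_s|$ of the stabilisers. The three cone points of $\Hy/\Delta$ lie over cone points of $\Hy/E$. We call the other points lying over cone points of $\Hy/E$ {\sl ordinary}. The multiplicity of an ordinary point is equal to the period of its image.

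\begin{lemma}\label{count}
$E$ is a triangle group. There are exactly $d-1$ ordinary points, and the sum of their multiplicities is at most $3(d-1)$.
\end{lemma}

\begin{pf}
Being covered by a sphere, $\Hy/E$ is a sphere. Since its hyperbolic area is positive, it has $k\ge3$ cone points. All the ramification of $f$ lies over these, so by the Riemann--Hurwitz formula their fibres contain $(k-2)d+2$ points in all, of which $(k-2)d-1$ are ordinary. The total multiplicity of these fibres is $kd$. The three cone points of $\Hy/\Delta$ each contribute at least $1$, and each ordinary point contributes at least $2$, so
\[kd\ge 3+2\bigl((k-2)d-1\bigr)>2(k-2)d .\]
Hence $k=3$, and the $d-1$ ordinary points contribute at most $3d-3$.
\end{pf}

The next lemma replaces the case-by-case check.

\begin{lemma}\label{key}
If $\Delta$ is a maximal proper subgroup of $E$, then some reflection normalises both $\Delta$ and $E$.
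\end{lemma}

\begin{pf}
Some element $g\in E\setminus\Delta$ sends a vertex of $\tau$ to a vertex of $\tau$. For otherwise $u,v,w$ would lie in distinct orbits of $E$, with the same stabilisers in $E$ as in $\Delta$. The triangle group $E$ would then have periods $l,m,n$, and comparing areas would give $E=\Delta$.

If $g$ can be chosen to fix a vertex, say $u$, put $R=C$. If not, each vertex has the same stabiliser in $E$ as in $\Delta$, and we may assume that $g(u)=v$. The stabilisers of $u$ and $v$ are then conjugate in $E$, so $l=m$, and we put $R=T$.

In both cases the reflection $R$ normalises $\Delta$, and $Rg$ fixes $u$. An orientation-reversing isometry with a fixed point is a reflection, so $(Rg)^2=1$, that is, $RgR=g^{-1}$. Therefore $R$ also normalises $\langle\Delta,g\rangle$, which is $E$ by maximality.
\end{pf}

If $E$ has distinct periods then Lemma~\ref{index2} forces this reflection to lie in $E^*$. If not, there is very little room for $\Delta$:

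\begin{lemma}\label{repeated}
If $E$ has type $(p,p,q)$ and $d\ge3$, then $d=3$ and $\Delta$ is a characteristic subgroup of $E$.
\end{lemma}

\begin{pf}
By Lemma~\ref{count}, the $d-1$ ordinary points have average multiplicity at most $3$. As $E$ is Fuchsian, either $q=2$ and $p\ge5$, or $p,q\ge3$.

In the first case at least two thirds of the ordinary points have multiplicity $2$. These lie in a single fibre, so $\frac43(d-1)\le d$ and hence $d\le4<p$. Thus no point has multiplicity $p$, and all the ordinary points lie in that fibre. This gives $2(d-1)\le d$, contradicting $d\ge3$.

In the second case every ordinary point has multiplicity $3$, and so each cone point of $\Hy/\Delta$ has multiplicity $1$. Since $3(d-1)>d$, the ordinary points occupy at least two fibres, so $p=3$ and hence $q>3$. The fibre over the cone point of period $q$ has no ordinary points, so it consists of $d$ cone points of $\Hy/\Delta$, each of multiplicity $1$. It follows that $d=3$, that $l=m=n=q$, and that $\Delta$ contains every element of order $q$ in $E$. Thus $\Delta$ is the subgroup generated by these elements, which is characteristic.
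\end{pf}

\section{Proof of Theorems~\ref{main} and~\ref{groups}}

\subsection{Genus $0$ and $1$}

Here both sides of the equivalence in Theorem~\ref{main} are always true. In genus $0$ the surface is the Riemann sphere, which is symmetric. Moreover $N=1$, so conjugation by the reflection in the side $uv$ of the spherical triangle gives (1).

In genus $1$ condition (4) holds. The group $\Delta$ is euclidean, and $N$ is a lattice invariant under a rotation of order $3$, $4$ or $6$. Such a lattice is similar to ${\mathbb Z}[i]$ or ${\mathbb Z}[e^{2\pi i/3}]$, so complex conjugation provides a symmetry.

From now on $\mathcal S=\Hy/N$ has genus at least $2$.

\subsection{The conditions are sufficient}

If (1), (2) or (3) holds, then by Lemma~\ref{dictionary} the reflection $C$, $T$ or $U$ normalises $N$. It therefore induces an anticonformal involution of $\mathcal S$.

\subsection{The conditions are necessary}

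We first prove Theorem~\ref{groups}. Since $|\Gamma:\Delta|$ is finite, we may assume that $\Gamma$ is minimal, so that no proper subgroup of $\Gamma$ contains both $\Delta$ and an orientation-reversing element. Let $E$ be the orientation-preserving subgroup of $\Gamma$, a triangle group by Lemma~\ref{count}, and let $d=|E:\Delta|$. We claim that $d\le2$. Suppose instead that $d\ge3$.

If the periods of $E$ are distinct, choose a maximal proper subgroup $D$ of $E$ containing $\Delta$. It is a triangle group by Lemma~\ref{count}, so by Lemma~\ref{key} some reflection $R$ normalises both $D$ and $E$. Each of $\langle E,R\rangle$ and $\Gamma$ contains $E$ with index $2$, so by Lemma~\ref{index2} they are equal. Thus $R\in\Gamma$. The subgroup $\langle D,R\rangle$ meets $E$ in $D$, so it is proper, and this contradicts the minimality of $\Gamma$.

If $E$ has a repeated period, then by Lemma~\ref{repeated} $\Delta$ is normal in $\Gamma$ with index $6$. An involution in $\Gamma/\Delta$ lies outside the subgroup $E/\Delta$ of order $3$. It therefore lifts to an orientation-reversing element which, together with $\Delta$, generates a proper subgroup of $\Gamma$. This is again a contradiction, and the claim is proved.

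Lemma~\ref{index2} now identifies $\Gamma$. If $d=1$ then $\Gamma$ is $\Delta^*$ or $\Delta^\times$. If $d=2$ then $l=m$ and $E=\Delta^=$. In this case either $\Gamma=(\Delta^=)^*=\langle B,C,T\rangle$, which contains $\Delta^*$, or $l=2n$ and $\Gamma=(\Delta^=)^\times$. This proves Theorem~\ref{groups}.

Finally, let $\mathcal S$ be symmetric, and take $\Gamma$ to be the normaliser of $N$ in the isometry group of $\Hy$. Then $\Gamma/N$ is the finite group of all conformal and anticonformal automorphisms of $\mathcal S$. Hence $\Gamma$ is discrete, and it contains $\Delta$ and an orientation-reversing element. By Theorem~\ref{groups} and Lemma~\ref{dictionary}, one of the conditions (1), (2) and (3) holds. This completes the proof of Theorem~\ref{main}. \hfill$\square$

\subsection{Examples}

Consider the inclusion $\Delta=\Delta(3,3,7)<E=\Delta(2,3,7)$ of index $8$, which is analysed in~\cite[\S4.3]{JSW} by means of $PGL_2(7)$. An element of order $7$ permutes the eight cosets as a $7$-cycle, so the action is doubly transitive and $\Delta$ is maximal. Since $E$ has only one cone point of period $3$, some $g\in E$ sends $u$ to $v$. As in Lemma~\ref{key}, the reflection $T$ inverts $g$ and hence normalises $E=\langle\Delta,g\rangle$. Thus $\Delta^\times\le E^*$, and condition (2) holds whenever $N$ is normal in $E^*$.

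By contrast, consider $\Delta=\Delta(2n,2n,n)<E=\Delta^=$. Here $C$ normalises both groups, but $E$ has two extensions of index $2$ containing reflections, and $C$ does not lie in $E^\times$. This is the source of condition (3). The same inclusion is the exception in a theorem of Girondo and Wolfart~\cite[Thm~13]{GW} on the conjugacy of triangle subgroups of equal type (see also~\cite[\S5]{Jon}). Examples showing that neither (3) nor (4) can be dropped from Theorem~\ref{main} are given in~\cite[\S\S2, 4.5]{JSW}.

\begin{thebibliography}{99}

\bibitem{Bea} A.~F.~Beardon, {\sl The Geometry of Discrete Groups}, Graduate Texts in Math.~91, Springer, 1983.

\bibitem{BCGG} E.~Bujalance, F.~J.~Cirre, J.~M.~Gamboa and G.~Gromadzki, {\sl Symmetries of Compact Riemann Surfaces}, Lecture Notes in Math.~2007, Springer, 2010.

\bibitem{Fen} W.~Fenchel, {\sl Elementary Geometry in Hyperbolic Space}, de Gruyter, 1989.

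\bibitem{GW} E.~Girondo and J.~Wolfart, Conjugators of Fuchsian groups and quasiplatonic surfaces, {\sl Q.~J.~Math.} 56 (2005), 525--540.

\bibitem{Jon} G.~A.~Jones, Hypermaps and multiply quasiplatonic Riemann surfaces, arXiv:1104.0713.

\bibitem{JSW} G.~A.~Jones, D.~Singerman and P.~D.~Watson, Symmetries of quasiplatonic Riemann surfaces, {\sl Rev.~Mat.~Iberoam.} 31 (2015), 1403--1414; arXiv:1401.2575 (whose numbering is used here).

\bibitem{Sin72} D.~Singerman, Finitely maximal Fuchsian groups, {\sl J.~London Math.~Soc.} (2) 6 (1972), 29--38.

\bibitem{Sin74} D.~Singerman, Symmetries of Riemann surfaces with large automorphism group, {\sl Math.~Ann.} 210 (1974), 17--32.

\bibitem{Vid} R.~Vid\=unas, Transformations of some Gauss hypergeometric functions, arXiv:math/0310436.

\bibitem{Wat} P.~D.~Watson, PhD thesis, University of Southampton, 1995 (as cited in~\cite{JSW}).

\end{thebibliography}

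\end{document}
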